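\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage, amsfonts, amsmath, amssymb, enumerate}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\newcommand{\irr}[1]{\textsf{Irrep}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KZ}{{\sf KZ}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{A short route from Cherednik algebras to canonical basic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{} At a root of unity, an Iwahori--Hecke algebra may have fewer irreducible representations than its Coxeter group $W$. There are two natural ways to choose labels for them in $\irr{W}$. One is the canonical basic set, which makes the decomposition matrix unitriangular with respect to Lusztig's $\ba$-function. The other records which irreducible objects of category $\cO$ for the rational Cherednik algebra survive the $\KZ$ functor.

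\subsection{} Chlouveraki, Gordon and Griffeth proved that the two labellings agree, and that the images of the standard modules carry bilinear forms like those on cell modules, \cite{CGG}. We give a shorter and more elementary proof of their theorem. The notation is explained in Section 2, and canonical basic sets are defined in \ref{basic}.

\begin{theorem}
Let $W$ be a finite Coxeter group, $\varphi$ an integral weight function, and $\lambda$ a complex number that is not a negative real. Put $k=\lambda\varphi$ and let $\KZ:\cO_k\to\He_k\text{-}\mathrm{mod}$ be the $\KZ$ functor.
\begin{enumerate}[(a)]
\item The $E\in\irr{W}$ with $\KZ(L(E))\neq0$ form the canonical basic set of $\He_k$, and $\KZ(L(E))$ is the irreducible module labelled by $E$.
\item Each $\KZ(\Delta(E))$ has an invariant symmetric bilinear form, and its quotient by the radical of this form is $\KZ(L(E))$.
\end{enumerate}
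Part (b) holds for every complex parameter $k$.
\end{theorem}

The condition on $\lambda$ excludes no parameter $k$, since $(\varphi,\lambda)$ may be replaced by $(-\varphi,-\lambda)$. It specifies which $\ba$-function belongs to $\cO_k$, and it is needed: for $|W|=2$, $\varphi=1$ and $\lambda=-1/2$, the canonical basic set is $\{\mathrm{triv}\}$ but $\KZ(L(\mathrm{triv}))=0$.

\subsection{} Canonical basic sets come from the work of Geck, Rouquier and Jacon, \cite{GR}, \cite{GJ}. We do not assume that they exist. Outside type $B$, the proof of (a) in \cite{CGG} uses Lusztig's properties (P1)--(P15) and the cellular structure of \cite{Gcell}, and it matches the cell modules with the $\KZ(\Delta(E))$ by the method of \cite[\S6]{GGOR}; see also the survey \cite{Chl}. We keep the observation of \cite{CGG} that the $c$-function respects the order on two-sided cells. The rest is replaced by one paragraph, which needs neither a cellular structure nor Lusztig's homomorphism to the asymptotic ring. Its starting point, the lowest cell that acts on an irreducible module, is an idea of Lusztig; see \cite[\S6]{Gsurv}. Our proof is still not case-free: outside type $B$ we quote the strict monotonicity of the $\ba$-function on cells, which is (P4) and (P11).

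In type $B$, the proof in \cite{CGG} quotes an ordering theorem of Dunkl and Griffeth, \cite{DG}, and then compares symbols by matching nodes and distinguishing six cases. Related comparisons appear in \cite[\S5.7]{GJ} and \cite{Lib}. We prove the part of the Dunkl--Griffeth theorem that we need, by a short version of the calculation in \cite[Theorem 5.1]{Gri}. The comparison of symbols then follows from the convexity criterion for dominance of Hardy, Littlewood and P\'olya, \cite{HLP}.

\subsection{} The forms in \cite{CGG} are obtained by comparing the standard and costandard filtrations of a projective object in a deformation of $\cO_k$. An analytic construction of Hermitian forms is given in \cite{SA}. Here the form is the leading Taylor coefficient of an explicit sum of monodromy matrices, and a multiplicity-one argument finds its radical. The sum is the usual averaging device for Hecke algebras, \cite[\S1.4]{GJ}. Arguments of this multiplicity-one kind are familiar from modular representations of finite groups, \cite{Th}.

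\subsection{} Section 2 collects the background. Section 3 reduces (a) to an inequality for irreducible $W$ and positive weights. Section 4 proves (b), and then the inequality outside type $B$. Section 5 treats type $B$. The further results of \cite{CGG}, on cell modules and on $G(\ell,1,n)$, are not considered here.

\section{Hecke and Cherednik algebras}

\subsection{Notation} Let $(W,S)$ be a finite Coxeter system with complexified reflection representation $\h$ and set of reflections $\cR$. For $t\in\cR$ choose a root $\alpha_t\in\h^*$, with coroot $\alpha_t^\vee\in\h$. A \emph{parameter} is a conjugation-invariant function $k:\cR\to\C$. We regard a weight function as an integer-valued parameter $\varphi$.

\subsection{Hecke algebras} \label{hecke} The generic algebra $\He$ over $\C[v^{\pm1}]$ and the complex algebra $\He_k$ each have a standard basis $\{T_w\}_{w\in W}$. Their quadratic relations are respectively
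$$(T_s-v^{\varphi(s)})(T_s+v^{-\varphi(s)})=0\qquad\text{and}\qquad (T_s-e^{\pi i k(s)})(T_s+e^{-\pi i k(s)})=0 .$$
Thus $\He_{\lambda\varphi}$ is the specialisation of $\He$ at $v=e^{\pi i\lambda}$. The dual $M^*$ of a module is formed using the anti-involution $T_w\mapsto T_{w^{-1}}$. A bilinear form is \emph{invariant} if $\langle T_wm,m'\rangle=\langle m,T_{w^{-1}}m'\rangle$ for all $w$.

Over $\C(v)$ the algebra $\He$ is split semisimple. It has one irreducible module $E_v$ for each $E\in\irr{W}$, whose character becomes that of $E$ at $v=1$, \cite[8.1.7 and 9.3.5]{GP}. The element $\sum_wT_wT_{w^{-1}}$ acts on $E_v$ by $\dim E$ times the Schur element. This is a Laurent polynomial, and $\ba_E$ is defined by writing its lowest power of $v$ as $v^{-2\ba_E}$. Let $c_E\in\mathbb{R}$ be the scalar by which $-\sum_{t\in\cR}\varphi(t)t$ acts on $E$. For positive $\varphi$ we will use the identity
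\begin{equation}\label{ca}
c_E=\ba_E-\ba_{E\otimes\sgn},
\end{equation}
for which see \cite[\S9.4]{GP} or \cite[Remark 2.2]{GI}.

\subsection{Cherednik algebras} The algebra ${\bf H}_k$ is generated by $\C[\h]\rtimes W$ and $\C[\h^*]\rtimes W$, with
$$[y,x]=\langle y,x\rangle+\sum_{t\in\cR}k(t)\langle y,\alpha_t\rangle\langle\alpha_t^\vee,x\rangle\, t\qquad(y\in\h,\ x\in\h^*).$$
Its category $\cO_k$ contains the standard modules $\Delta(E)=\C[\h]\otimes E$, on which
\begin{equation}\label{dunkl}
y(f\otimes e)=\partial_yf\otimes e+\sum_{t\in\cR}k(t)\langle y,\alpha_t\rangle\frac{f-tf}{\alpha_t}\otimes te .
\end{equation}
Each $\Delta(E)$ has finite length and a unique maximal submodule, with quotient $L(E)$, \cite{GGOR}.

Let $h_E$ be the scalar by which $\sum_tk(t)t$ acts on $E$, so that $h_E=-\lambda c_E$ when $k=\lambda\varphi$. For dual bases $x_i$ and $y_i$, the element $\sum_ix_iy_i+\sum_tk(t)t$ acts on the degree $d$ part of $\Delta(E)$ by $d+h_E$. Hence submodules of $\Delta(E)$ are graded, and
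\begin{equation}\label{tri}
[\Delta(E):L(E)]=1,\qquad [\Delta(F):L(E)]\neq0\ \Longrightarrow\ F=E\ \text{ or }\ h_E-h_F\in\Z_{>0}.
\end{equation}

\subsection{The $\KZ$ functor} \label{kz} We use two facts from \cite[\S5]{GGOR}, with the monodromy generators normalised to satisfy the relations in \ref{hecke}.

First, $\KZ$ is exact and identifies $\He_k$-mod with the quotient of $\cO_k$ by the objects that are torsion over $\C[\h]$, \cite[Theorem 5.14]{GGOR}. In particular, every submodule of $\KZ(M)$ comes from a submodule of $M$. We write
$$S(E)=\KZ(\Delta(E)),\qquad D(E)=\KZ(L(E)).$$

Second, $S(E)$ is the monodromy representation of a connection with fibre $E$ that depends linearly on $k$. So it is given by matrices $\rho_E^k(T_w)$ that are entire functions of $k$, and $\rho^0_E(T_w)$ is the matrix of $w$ on $E$. We choose the basis of $E$ so that the latter matrices are real orthogonal.

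\subsection{} \label{generic} As $\lambda$ varies, $\rho_E^{\lambda\varphi}$ is a representation of $\He$ over the field of meromorphic functions of $\lambda$, with $v=e^{\pi i\lambda}$. It is a direct sum of scalar extensions of modules $F_v$. Setting $\lambda=0$ in its character shows that it is the extension of $E_v$. So when $k=\lambda\varphi$, the character of $S(E)$ is the specialisation of the character of $E_v$, and an element of $\He$ that kills $E_v$ also kills $S(E)$.

\section{Category $\cO$ and basic sets}

\subsection{} Let ${\bf B}=\{E\in\irr{W}:D(E)\neq0\}$. By \ref{kz}, the $D(E)$ with $E\in{\bf B}$ list the irreducible $\He_k$-modules without repetition, and
\begin{equation}\label{dec}
[S(F):D(E)]=[\Delta(F):L(E)]\qquad(E\in{\bf B}).
\end{equation}
For $k=\lambda\varphi$ these are the decomposition numbers of $\He_k$, by \ref{generic}.

\subsection{Basic sets} \label{basic} A \emph{canonical basic set} is a subset of $\irr{W}$ with a bijection $E\mapsto D_E$ onto the irreducible $\He_k$-modules, such that $[S(E):D_E]=1$ and such that $[S(F):D_E]\neq0$ implies $F=E$ or $\ba_F>\ba_E$. There is at most one. By \eqref{tri} and \eqref{dec}, part (a) of the theorem comes down to the following statement.

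\begin{proposition}
Let $k=\lambda\varphi$ as in the theorem. If $E\in{\bf B}$, $F\neq E$ and $[\Delta(F):L(E)]\neq0$, then $\ba_F>\ba_E$.
\end{proposition}

Under these hypotheses $\lambda(c_F-c_E)$ is a positive integer, by \eqref{tri}. Since $\lambda$ is not a negative real,
\begin{equation}\label{cineq}
\lambda>0\qquad\text{and}\qquad c_F>c_E .
\end{equation}

\subsection{Reductions} \label{red} It is enough to prove Proposition \ref{basic} when $\varphi>0$ and $W$ is irreducible.

To remove negative weights, let $\epsilon$ be the linear character of $W$ that is $-1$ on exactly those reflections where $\varphi<0$. The substitutions $w\mapsto\epsilon(w)w$ and $T_w\mapsto\epsilon(w)T_w$ replace $\varphi$ by $|\varphi|$ and $E$ by $E\otimes\epsilon$. They preserve standard modules, torsion and Schur elements.

To remove zero weights, write $W=W'\rtimes W''$, where $W'$ is generated by the reflections of positive weight and $W''$ by the simple reflections of weight zero. Then ${\bf H}_k={\bf H}'_k\rtimes W''$ and $\He=\He'\rtimes W''$, with $T_{w'w''}=T'_{w'}T_{w''}$; see \cite[\S2.4]{GJ}. It follows that
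$$\sum_{w\in W}T_wT_{w^{-1}}=|W''|\sum_{w\in W'}T'_wT'_{w^{-1}} .$$
So restriction to $W'$ preserves $\ba$, and it clearly preserves $c$. The restriction of $\Delta(F)$ is a sum of modules $\Delta(F')$ with $F'\subseteq F|_{W'}$. By Clifford's theorem, that of $L(E)$ is a sum of modules $L(E')$ with $E'\subseteq E|_{W'}$. One of these $L(E')$ is not torsion, and it occurs in some $\Delta(F')$. We have $F'\neq E'$ by \eqref{cineq}. The proposition for $W'$ then gives $\ba_F=\ba_{F'}>\ba_{E'}=\ba_E$.

Finally, for a product of groups the modules $\Delta(F)$ and $L(E)$ are tensor products, and $\ba$ is additive. Any $W$-fixed vectors in $\h$ split off in the same way.

\section{Forms and cells}

\subsection{} We first prove part (b) of the theorem, for an arbitrary parameter $k$.

\begin{proposition}
There is an invariant symmetric bilinear form on $S(E)$ such that $S(E)/\mathrm{rad}\cong D(E)$.
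\end{proposition}

\begin{proof}
For any $F\in\irr{W}$ and $u\in\C$, write $\rho_u=\rho_F^{uk}$ and set
$$G_F(u)=\sum_{w\in W}\rho_u(T_w)^{\sf T}\rho_u(T_w).$$
This is a symmetric matrix, entire in $u$, with $G_F(0)=|W|\cdot\mathrm{Id}$. It defines an invariant form. Indeed, let $s\in S$ and $\tau=\rho_u(T_s)$, so that $\tau^2=1+\xi\tau$ for a scalar $\xi$. Pairing $w$ with $ws$ gives $G_F(u)=A+\tau^{\sf T}A\tau$ with $A$ symmetric. Then
$$G_F(u)\tau=A\tau+\tau^{\sf T}A+\xi\,\tau^{\sf T}A\tau$$
is symmetric, which means that $G_F(u)\tau=\tau^{\sf T}G_F(u)$.

For $u$ near $0$ the form is non-degenerate, so $\rho_u$ and its dual have the same character. By analytic continuation this also holds at $u=1$. Hence $S(F)$ and $S(F)^*$ have the same composition factors. If $E\in{\bf B}$ and $D(E)^*\cong D(E')$, it follows that $[S(F):D(E)]=[S(F):D(E')]$ for every $F$. Taking $F=E$ and $F=E'$, we get $E'=E$ from \eqref{tri} and \eqref{dec}. Thus $D(E)$ is self-dual.

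If $D(E)=0$, take the zero form. Otherwise take the first non-zero Taylor coefficient of $G_E(u)$ at $u=1$. It is a non-zero invariant symmetric form on $S(E)$, so $Q=S(E)/\mathrm{rad}$ is non-zero and self-dual. By \ref{kz}, each proper submodule of $S(E)$ comes from a proper submodule of $\Delta(E)$, and so lies in the kernel of $S(E)\to D(E)$. Therefore $Q$ has head $D(E)$, and by duality it has socle $D(E)$. Since $[S(E):D(E)]=1$, we conclude that $Q\cong D(E)$.
\end{proof}

\subsection{Cells} \label{cells} For the rest of this section $\varphi>0$, and $W$ is irreducible and not of type $B$. Let $\{C_w\}$ be the Kazhdan--Lusztig basis of $\He$, normalised as in \cite[\S2]{Giso}, so that $C_s=v^{\varphi(s)}-T_s$. Write $\leq$ for the order on two-sided cells.

For a cell $\Gamma$, the $C_w$ with $w$ in a cell $\leq\Gamma$ span a two-sided ideal, as do those with $w$ in a cell $<\Gamma$. Let $M_\Gamma$ be the quotient of the first ideal by the second, viewed as a left module. Each $E_v$ occurs in $\C(v)\otimes M_\Gamma$ for exactly one cell $\Gamma=\Gamma(E)$. We need three facts.
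\begin{enumerate}[(i)]
\item If $w\in\Gamma$ and $C_wF_v\neq0$, then $\Gamma(F)\leq\Gamma$.
\item If $\Gamma(F)\leq\Gamma(E)$, then $\Gamma(E\otimes\sgn)\leq\Gamma(F\otimes\sgn)$.
\item If $\Gamma(F)\leq\Gamma(E)$, then $\ba_F\geq\ba_E$, with equality only if $\Gamma(F)=\Gamma(E)$.
\end{enumerate}
Fact (i) holds because $C_w\He$ lies in the first of the two ideals. Fact (ii) is \cite[Corollaries 11.7 and 21.6]{Lus}. Fact (iii) is (P4) and (P11), read through \cite[Proposition 20.6]{Lus}. Lusztig's properties hold for equal parameters by \cite[Chapter 15]{Lus} and \cite{EW}, and in the remaining types $F_4$ and $I_2(m)$ by \cite[\S5]{Giso}.

Combining (ii) and (iii) with \eqref{ca} gives
\begin{equation}\label{cmono}
\Gamma(F)\leq\Gamma(E)\ \Longrightarrow\ c_F\geq c_E .
\end{equation}
In particular, $c_E$ depends only on $\Gamma(E)$.

\subsection{} \label{notB}
\begin{proof}[Proof of Proposition \ref{basic} outside type $B$]
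Choose a minimal cell $\Gamma$ containing an element $w$ with $C_wD(E)\neq0$, and choose $m\in D(E)$ with $C_wm\neq0$. By minimality, $h\mapsto hm$ maps the specialisation of $M_\Gamma$ onto $D(E)$. Comparing characters, we find that $D(E)$ occurs in $S(E_0)$ for some $E_0$ with $\Gamma(E_0)=\Gamma$.

Whenever $D(E)$ occurs in $S(F)$, the element $C_w$ does not kill $S(F)$, so $\Gamma(F)\leq\Gamma$ by \ref{generic} and (i). In particular $\Gamma(E)\leq\Gamma(E_0)$, and so $c_E\geq c_{E_0}$ by \eqref{cmono}. Applying \eqref{cineq} to the pair $E,E_0$ forces $E_0=E$. For $F$ as in the proposition we now have $\Gamma(F)\leq\Gamma(E)$, and these cells are distinct because $c_F\neq c_E$. By (iii), $\ba_F>\ba_E$.
\end{proof}

\section{Type $B_n$}

\subsection{} \label{Bsetup} Let $W$ be the group of signed permutations of $x_1,\dots,x_n$. The reflections $t_i$ with root $x_i$ have weight $b>0$, and the reflections $s_{ij}^{\pm}$ with root $x_i\mp x_j$ have weight $a>0$. By \eqref{cineq} we may assume that $\lambda>0$.

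Irreducible representations are labelled by bipartitions $(\mu,\mu')$ of $n$, with $((n),\emptyset)$ the trivial one. For a node $\gamma$ in row $i$ and column $j$, put
$$\kappa(\gamma)=a(j-i)+b\quad\text{if }\gamma\in\mu,\qquad\qquad\kappa(\gamma)=a(j-i)\quad\text{if }\gamma\in\mu'.$$
The Jucys--Murphy elements
$$X_i=b\,t_i+a\sum_{j<i}(s_{ij}^++s_{ij}^-)\qquad(1\leq i\leq n)$$
are simultaneously diagonalisable on each $E\in\irr{W}$. On any joint eigenvector, their eigenvalues are the numbers $2\kappa(\gamma)-b$ in some order, where $\gamma$ runs over the nodes of $E$. This is Young's seminormal form; see \cite[\S3]{Gri}.

\subsection{} \label{nodes} The next lemma is a weak form of the ordering theorem of \cite{DG}. Its proof uses the operators $z_i=x_iy_i+\lambda X_i$ of Dunkl and Opdam, \cite{DO}.

\begin{lemma}
Suppose that $F\neq E$ and $[\Delta(F):L(E)]\neq0$. Then the nodes of $E$ and of $F$ can be listed as $\gamma_1,\dots,\gamma_n$ and $\gamma'_1,\dots,\gamma'_n$ so that $\kappa(\gamma_i)\geq\kappa(\gamma'_i)$ for all $i$, with at least one strict inequality.
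\end{lemma}

\begin{proof}
For a monomial $f=x^\nu$ and $e\in F$, formula \eqref{dunkl} gives
$$z_i(f\otimes e)=f\otimes(\nu_i+\lambda b\,t_i)e+\lambda a\sum_{j\neq i,\,\pm}g_j^\pm\otimes s_{ij}^\pm e,\qquad
g_j^\pm=x_i\frac{f-s_{ij}^\pm f}{x_i\mp x_j}+\delta_{j<i}\,s_{ij}^\pm f .$$
Here $\delta_{j<i}$ is $1$ if $j<i$ and $0$ otherwise. Compare monomials first by $\sum_l\nu_l^2$ and then by $\sum_l l\nu_l$. A monomial becomes lower if two of its exponents are replaced by two with the same sum that lie strictly between them. It also becomes lower if two exponents in increasing order are exchanged.

Expand the first term of $g_j^\pm$ as a geometric sum. Modulo monomials lower than $f$, it is $f$, $0$ or $-s^\pm_{ij}f$ according as $\nu_j<\nu_i$, $\nu_j=\nu_i$ or $\nu_j>\nu_i$. Write $j\prec i$ if $\nu_j<\nu_i$, or if $\nu_j=\nu_i$ and $j<i$. Then, modulo lower monomials, $g_j^\pm$ is $f$ if $j\prec i$ and is $0$ otherwise.

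So the degree $d$ part $\Delta(F)_d$ has a filtration, stable under every $z_i$, with sections $x^\nu\otimes F$. On such a section $z_i$ acts through the element
$$\nu_i+\lambda\Big(b\,t_i+a\sum_{j\prec i}(s_{ij}^++s_{ij}^-)\Big)$$
of $\C W$ acting on $F$. The permutation that sorts the total order $\prec$ conjugates the bracketed elements to $X_1,\dots,X_n$, in some order. By \ref{Bsetup}, every composition factor of $\Delta(F)_d$ for the algebra generated by the $z_i$ is therefore one-dimensional, of the form
$$z_i\mapsto\nu_i+\lambda(2\kappa(\gamma'_i)-b),$$
where $\sum_i\nu_i=d$ and $\gamma'_1,\dots,\gamma'_n$ is a listing of the nodes of $F$.

The lowest weight space $E$ of $L(E)$ is a subquotient of $\Delta(F)_d$ for this algebra, where $d=h_E-h_F>0$. The $y_i$ kill it, so $z_i$ acts on it as $\lambda X_i$. Its composition factors thus have the form $z_i\mapsto\lambda(2\kappa(\gamma_i)-b)$. Equating the two descriptions of one such factor gives $2\lambda(\kappa(\gamma_i)-\kappa(\gamma'_i))=\nu_i$. The $\nu_i$ are non-negative and their sum is $d>0$.
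\end{proof}

\subsection{} We recall Lusztig's formula for the $\ba$-function, \cite[Proposition 22.14]{Lus}, in the form given in \cite[\S3]{GI}. For $E$ labelled by $(\mu,\mu')$, let $Z_E$ be the multiset of the numbers
$$a(\mu_i-i)+b\quad(1\leq i\leq n+\lfloor b/a\rfloor),\qquad\qquad a(\mu'_i-i)\quad(1\leq i\leq n).$$
These are the entries of Lusztig's symbol, translated by a constant. If $\beta_1\geq\beta_2\geq\cdots$ are the elements of $Z_E$, then
\begin{equation}\label{symbol}
\ba_E=\sum_i(i-1)\beta_i+\text{a constant independent of }E .
\end{equation}

\begin{proof}[Proof of Proposition \ref{basic} in type $B$]
Adding a node $\gamma$ to a bipartition moves one element of the multiset from $\kappa(\gamma)-a$ to $\kappa(\gamma)$. So for any function $\psi:\mathbb{R}\to\mathbb{R}$,
$$\sum_{\beta\in Z_E}\psi(\beta)=\sum_{\beta\in Z_\emptyset}\psi(\beta)+\sum_{\gamma\text{ a node of }E}\big(\psi(\kappa(\gamma))-\psi(\kappa(\gamma)-a)\big),$$
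where $Z_\emptyset$ is given by the same formulas with all parts zero. If $\psi$ is convex, then $\psi(\kappa)-\psi(\kappa-a)$ is a non-decreasing function of $\kappa$. Lemma \ref{nodes} then gives
\begin{equation}\label{convex}
\sum_{\beta\in Z_E}\psi(\beta)\geq\sum_{\beta\in Z_F}\psi(\beta).
\end{equation}
This is an equality for $\psi(\beta)=\beta$ and is strict for $\psi(\beta)=\beta^2$. So $Z_E$ and $Z_F$ are distinct and have the same sum.

The sum of the $j$ largest elements of $Z_E$ is
$$\sigma_j(E)=\min_{x\in\mathbb{R}}\Big(jx+\sum_{\beta\in Z_E}\max(\beta-x,0)\Big).$$
Hence \eqref{convex} shows that $\sigma_j(E)\geq\sigma_j(F)$ for all $j$. One of these inequalities is strict, since $Z_E\neq Z_F$. Summation by parts in \eqref{symbol} now gives
$$\ba_F-\ba_E=\sum_j\big(\sigma_j(E)-\sigma_j(F)\big)>0 .$$
Together with \ref{red} and \ref{notB}, this proves Proposition \ref{basic} in all cases, and with it the theorem.
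\end{proof}

\end{document}
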